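# Degree, poles at infinity and uniqueness in matrix-point interpolation on noncommutative half-planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider interpolation at one matrix point by positive real odd rational functions on a noncommutative half-plane, with no restriction at infinity. The half-plane may be defined by an operator pencil. For every solvable problem we give an explicit solution of degree at most $m\nu$, where $m$ is the size of the function and $\nu$ is the dimension of the algebra generated by the point. This bound is sharp and is independent of the pencil and of the number of variables. We determine the least degree of a solution and all possible values at infinity, and we characterize uniqueness by a rank condition. We also show that the positive real odd rational functions are exactly the positive real functions determined by a single value.

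## 1. Introduction

Let $M_n$ denote the complex $n\times n$ matrices. Fix bounded self-adjoint operators $L_1,\dots,L_d$ on a Hilbert space $\mathcal E$ of any dimension. Put $Q(z)=\sum_j z_jL_j$, and $Q(Z)=\sum_j L_j\otimes Z_j$ for $Z\in M_l^d$. The *noncommutative (nc) half-plane* of $Q$ is
$$\mathbb H_Q=\bigcup_{l\ge1}\{Z\in M_l^d:\operatorname{Re}Q(Z)>0\},$$
where $>0$ means positive and invertible. We assume that it is nonempty.

Fix $m$. Let $\mathcal F$ be the class of functions on $\mathbb H_Q$ that map points of size $l$ into $M_m\otimes M_l$, respect direct sums and similarities, and satisfy $\operatorname{Re}f(Z)\ge0$. Let $\mathcal P\subset\mathcal F$ consist of the nc rational members, and let $\mathcal{PO}\subset\mathcal P$ consist of those that are *odd*, meaning $f(Z)=-f(-Z^*)^*$.

**Problem 1.1.** Let $A\in\mathbb H_Q$ have size $n$, and let $B\in M_m\otimes M_n$. Decide whether $f(A)=B$ for some $f\in\mathcal{PO}$. If so, find the least degree of a solution, describe the solutions at infinity, and decide whether there is only one.

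Ter Horst, van der Merwe, Vinnikov and Woerdeman [9] approach this problem, for $\dim\mathcal E=r<\infty$, through the map
$$\Phi_Q:\ (I\otimes X)Q(A)+Q(A)^*(I\otimes X)\longmapsto (I_m\otimes X)B+B^*(I_m\otimes X),\qquad X\in M_n .$$
For $d=1$ they obtain a solution formula, an analysis of the pole at infinity and, for $m=1$, a uniqueness criterion [9, Theorems 2.8, 3.2, 2.14]. Their main multivariable result, [9, Theorem 4.2], shows that complete positivity of $\Phi_Q$ is necessary. It also shows that a solution of the special form
$$f(z)=D+\ell^*(I_s\otimes Q(z)-M)^{-1}\ell,\qquad D=-D^*,\quad M=-M^*,\tag{1.1}$$
exists exactly when some completely positive extension of $\Phi_Q$ satisfies an additional kernel inclusion.

For contractive nc functions, existence theorems are due to Agler and McCarthy [1] and to Ball, Marx and Vinnikov [7]. Ball and Bolotnikov [4] describe solutions by unitary extensions. When $r<\infty$, the sufficiency of complete positivity can be obtained from the lurking isometry argument of [7] and a Cayley transform, so we do not claim that implication as new for matrix pencils. That argument uses a state space of dimension up to $r^2mn^2$, and it does not give rational functions when $r=\infty$. In the commutative polydisk, uniqueness has been analyzed for three nodes (see [10]), and Scheinker [15] showed that finitely many values determine a rational inner function.

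We answer each part of Problem 1.1 for all $d$, $m$ and $Q$.

- Complete positivity of $\Phi_Q$ alone yields an explicit solution of degree at most $m\dim\operatorname{Alg}(A)\le mn^2$, and the least degree is a minimal rank (Theorem 3.1). One fixed $2\times2$ pencil attains the bound $mn^2$ for all $m$ and $n$ (Theorem 3.4).
- The values of the solutions at infinity are exactly the Lagrangian subspaces containing one subspace computed from the data (Theorem 4.1).
- Uniqueness is equivalent to one rank equality (Theorem 5.1). A function in $\mathcal F$ is the unique solution of some problem if and only if it lies in $\mathcal{PO}$ (Theorem 5.2).

To our knowledge these results are new in several variables, with the exception noted above.

Section 2 develops the realization theory. Sections 3, 4 and 5 treat existence and degree, infinity, and uniqueness. Section 6 specializes to the poly-half-plane and gives an algorithm and an example.

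## 2. Realizations on noncommutative half-planes

### 2.1. Background and notation

Fix $\omega\in\mathbb R^d$ with $Q(\omega)>0$. Such a point is obtained by compressing the real part of any point of $\mathbb H_Q$. Coefficients act on the first tensor factor and arguments on the second, and we omit identity factors. Thus $XB$ means $(I_m\otimes X)B$ when $X\in M_n$. We often use that the skew-Hermitian tuples are Zariski dense in $M_l^d$.

Every nc rational matrix function defined at $\omega$ has a Fornasini–Marchesini realization [5]
$$f(z)=D+c\,(I_k-a(z-\omega))^{-1}b(z-\omega),\qquad a(z)=\sum_j z_ja_j,\quad b(z)=\sum_j z_jb_j.\tag{2.1}$$
The least possible $k$ is the *degree* $\deg f$. For $d=1$ this is the McMillan degree, counting the pole at infinity. If $k$ is least, then $\bigcap_w\ker ca^w=\{0\}$, where $w$ runs over all words, since this invariant subspace can be factored out.

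A pencil $K(z)=\sum_j z_jK_j$ with Hermitian matrix coefficients is *$Q$-positive* if $Q(H)\ge0$ implies $K(H)\ge0$ for Hermitian tuples $H$ of every size. It is *normalized* if it is $Q$-positive and $K(\omega)=I$. A normalized pencil satisfies $\operatorname{Re}K(Z)>0$ on $\mathbb H_Q$, because $Q(\operatorname{Re}Z-\epsilon\omega)\ge0$ for small $\epsilon>0$.

If $P$ is $Q$-positive, then $P(\omega)\pm\epsilon P_j\ge0$ for small $\epsilon$, so $\ker P(\omega)=\bigcap_j\ker P_j$. Hence
$$P(z)=C^*K(z)C,\quad\text{with $C$ surjective and $K$ normalized of size }\operatorname{rank}P(\omega).\tag{2.2}$$

For $F\in\mathbb C^{p\times m}\otimes M_n$ put
$$\widehat F=\big((I_p\otimes e_1^*)F\ \ \cdots\ \ (I_p\otimes e_n^*)F\big)\in\mathbb C^{p\times mn^2}.$$
The map $F\mapsto\widehat F$ is a linear bijection. With $E_{\alpha\beta}=e_\alpha e_\beta^*$ we have
$$\big((S\otimes X)F\big)^{\wedge}=S\widehat F(X^T\otimes I_{mn}),\qquad \widehat G^{\,*}S\widehat F=[G^*(S\otimes E_{\alpha\beta})F]_{\alpha,\beta=1}^n.\tag{2.3}$$
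For a subspace $\mathcal M\subseteq\mathbb C^p$, we have $\operatorname{Ran}F\subseteq\mathcal M\otimes\mathbb C^n$ if and only if $\operatorname{Ran}\widehat F\subseteq\mathcal M$.

We also use the following fact, which holds because its hypothesis forces $\ker C\subseteq\ker R$:
$$C\text{ surjective and }C^*R=\pm R^*C\quad\Longrightarrow\quad R=MC\text{ for a unique }M,\text{ and }M=\pm M^*.\tag{2.4}$$

### 2.2. Realization theory for $\mathcal{PO}$

Let $K$ be normalized of size $k$. On vectors $v=(u,y,\xi,\eta)\in\mathbb C^m\oplus\mathbb C^m\oplus\mathbb C^k\oplus\mathbb C^k$ consider the Hermitian form
$$[v,v']=\langle u,y'\rangle+\langle y,u'\rangle-\langle\xi,\eta'\rangle-\langle\eta,\xi'\rangle ,$$
which has signature $(m+k,m+k)$. A subspace is *neutral* if the form vanishes on it, and *Lagrangian* if it equals its orthogonal complement for the form. Every neutral subspace lies in a Lagrangian one.

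Call $\mathcal M$ *admissible* if it is nonnegative, has dimension $m+k$, and contains no nonzero vector $(0,y,0,0)$. The last condition follows from the first if $\mathcal M$ contains vectors whose $u$-components span $\mathbb C^m$. Indeed, by Cauchy–Schwarz, a neutral vector of a nonnegative subspace is orthogonal to that subspace.

A *trajectory at* $Z\in M_l^d$ is a vector $v\in\mathcal M\otimes\mathbb C^l$ with $\eta=K(Z)\xi$.

**Lemma 2.1.** *Let $\mathcal M$ be admissible. There are nc rational functions $f_{\mathcal M}$ and $h_{\mathcal M}$, defined on $\mathbb H_Q$, such that the trajectories at $Z\in\mathbb H_Q$ are exactly the vectors*
$$(u,\ f_{\mathcal M}(Z)u,\ h_{\mathcal M}(Z)u,\ K(Z)h_{\mathcal M}(Z)u).$$
*Moreover $f_{\mathcal M}\in\mathcal P$ and $\deg f_{\mathcal M}\le k$. If $\mathcal M$ is Lagrangian, then $f_{\mathcal M}\in\mathcal{PO}$.*

*Proof.* A trajectory satisfies
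$$0\le\tfrac12[v,v]=\operatorname{Re}\langle y,u\rangle-\langle \operatorname{Re}K(Z)\xi,\xi\rangle.\tag{2.5}$$
For $Z\in\mathbb H_Q$, the condition $u=0$ therefore forces $\xi=\eta=0$, and then $y=0$. By a dimension count, $v\mapsto(u,\eta-K(Z)\xi)$ maps $\mathcal M\otimes\mathbb C^l$ bijectively onto $\mathbb C^{m+k}\otimes\mathbb C^l$.

Taking $Z=\omega$, we may parametrize $\mathcal M$ by $u$ and $w=\eta-\xi$, say $y=Du+cw$ and $\xi=b_0u+a_0w$. Trajectories are then described by
$$(I-K(Z-\omega)a_0)w=K(Z-\omega)b_0u .$$
By bijectivity, the matrix on the left is invertible on $\mathbb H_Q$. Solving for $w$ gives $h_{\mathcal M}$, and gives $f_{\mathcal M}$ in the form (2.1). These formulas describe the trajectories wherever that matrix is invertible.

By (2.5), $f_{\mathcal M}\in\mathcal P$. If $\mathcal M$ is Lagrangian, then $[v,v]=0$, so $f_{\mathcal M}$ is skew-Hermitian at skew-Hermitian points. By density it is odd. ∎

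The converse is related to the realization theorems for the poly-half-plane in [2], [6] and [9, Theorem 5.1], and to the Hilbert space representations in [12, 13]. The direct sum argument for positivity in its proof goes back to [8]; see also [13].

**Theorem 2.2.** *Every $f\in\mathcal{PO}$ equals $f_{\mathcal M}$ for a normalized pencil of size $\deg f$ and an admissible Lagrangian subspace $\mathcal M$.*

*Proof.* Take (2.1) with $k=\deg f$, and put
$$h(z)=\Big(I+\sum_j(z_j+\omega_j)a_j^*\Big)^{-1}c^*,\qquad q_j(z)=b_j+a_j(I-a(z-\omega))^{-1}b(z-\omega).$$
Let $\Omega$ be the set of points where both inverses exist. It is closed under direct sums, and it is Zariski open and nonempty in each size. For rectangular $X$, (2.1) gives
$$Xf(Z)-f(Z')X=c(I-a(Z'-\omega))^{-1}\sum_j(XZ_j-Z_j'X)q_j(Z).$$
With $Z'=-Y^*$, oddness turns this into
$$Xf(Z)+f(Y)^*X=h(Y)^*\sum_j(XZ_j+Y_j^*X)q_j(Z),\qquad Y,Z\in\Omega.\tag{2.6}$$

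By minimality, $x^*h\not\equiv0$ for each nonzero $x\in\mathbb C^k$. So $x^*h(Y)u\ne0$ for some skew-Hermitian $Y\in\Omega$ and some $u$. A direct sum of at most $k$ such pairs gives a skew-Hermitian $Y^0\in\Omega$ and a vector $u_0$ with
$$h(Y^0)u_0=\sum_{\alpha=1}^ke_\alpha\otimes w_\alpha,\qquad w_1,\dots,w_k\text{ linearly independent}.$$
In particular $\widehat{h(Y^0)}$ is surjective.

Let $Y\in\Omega$ be skew-Hermitian and $H$ Hermitian. By (2.6), the derivative of $f$ at $Y$ in the direction $H$ is $h(Y)^*\sum_jH_jq_j(Y)$. It is Hermitian, since $f(Y+itH)$ is skew-Hermitian for real $t$. By linearity in $H$ and (2.3), each matrix $\widehat{h(Y)}^{\,*}\widehat{q_j(Y)}$ is Hermitian. Applying (2.4) at $Y^0\oplus Y$ gives $q_j(Y)=K_jh(Y)$, with a Hermitian $K_j$ determined by $Y^0$ alone. By density, $q_j=K_jh$ on $\Omega$.

If $Q(H)>0$, then $\operatorname{Re}f(Y^0+tH)\ge0$ for $t>0$, with equality at $t=0$. Hence $h(Y^0)^*K(H)h(Y^0)\ge0$, and by continuity this holds whenever $Q(H)\ge0$. Now let $H'$ be a Hermitian tuple of any size with $Q(H')\ge0$, and let $x=\sum e_\alpha\otimes x_\alpha$. Choose $S$ with $Sw_\alpha=x_\alpha$. Taking $H=S^*H'S$ and testing on $u_0$ gives $\langle K(H')x,x\rangle\ge0$. Thus $K$ is $Q$-positive.

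Factor $K$ as in (2.2) and absorb $C$ into $h$. We get a normalized $K$, of size $k'\le k$, with
$$Xf(Z)+f(Y)^*X=h(Y)^*\big(XK(Z)+K(Y)^*X\big)h(Z).$$
Taking $X=E_{\alpha\beta}$ shows that the ranges of the matrices $\operatorname{col}(I,f(Z),h(Z),K(Z)h(Z))^\wedge$, $Z\in\Omega$, span a neutral subspace. Any Lagrangian $\mathcal M$ containing it is admissible, and $f=f_{\mathcal M}$ by Lemma 2.1. Finally $k=\deg f_{\mathcal M}\le k'$, so $k'=k$. ∎

## 3. Existence and degree of solutions

### 3.1. The main theorem

Let $\nu$ be the dimension of the unital algebra $\operatorname{Alg}(A)$ generated by $A_1,\dots,A_d$. Put
$$N=mn^2,\qquad T_j=A_j^T\otimes I_{mn},\qquad W=\widehat{I_{mn}},\qquad V=\widehat B .$$
Note that $W:\mathbb C^N\to\mathbb C^m$ is surjective. A *Pick pencil* is a $Q$-positive pencil $P$ of size $N$ such that
$$\sum_j(P_jT_j+T_j^*P_j)=W^*V+V^*W.\tag{3.1}$$
The Pick pencils form a convex set.

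**Theorem 3.1.** *The following are equivalent.*

1. *$f(A)=B$ for some $f\in\mathcal F$.*
2. *$f(A)=B$ for some $f\in\mathcal{PO}$.*
3. *$\Phi_Q$ is completely positive.*
4. *A Pick pencil exists.*

*For every Pick pencil $P$, a solution in $\mathcal{PO}$ is given on $\mathbb H_Q$ by*
$$f_P(Z)=V\big(P(Z)-\Gamma\big)^{\dagger}V^*,\qquad\Gamma=\sum_jP_jT_j-V^*W,\tag{3.2}$$
*where $\dagger$ is the Moore–Penrose inverse. It satisfies*
$$\deg f_P\le\operatorname{rank}P(\omega)\le m\nu .$$
*The least degree of a solution in $\mathcal{PO}$ equals the least rank of $P(\omega)$ over all Pick pencils. If $L_j$, $A_j$ and $B$ are real matrices, some $f_P$ has real coefficients.*

For $d=1$, compare (3.2) with [9, Theorem 2.8] and with the Loewner realization [11].

The proof uses two lemmas. For a normalized $K$ of size $k$ and $C\in\mathbb C^{k\times N}$, put
$$R=\sum_jK_jCT_j,\qquad\mathcal G=\operatorname{Ran}\operatorname{col}(W,V,C,R).$$
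The subspace $\mathcal G$ is neutral if and only if $C^*K(z)C$ is a Pick pencil. In that case we call $(K,C)$ a *model*. By (2.2), every Pick pencil comes from a model with $C$ surjective. The first lemma describes all solutions, and is a form of the extension method of [4, 7].

**Lemma 3.2.** *Let $(K,C)$ be a model. Every nonnegative $\mathcal M\supseteq\mathcal G$ of dimension $m+k$ is admissible and satisfies $f_{\mathcal M}(A)=B$ and $\widehat{h_{\mathcal M}(A)}=C$. Every solution $f\in\mathcal{PO}$ arises in this way from some model, with $\mathcal M$ Lagrangian and $k=\deg f$.*

*Proof.* Admissibility follows from the surjectivity of $W$. Write $C=\widehat F$. By (2.3),
$$\operatorname{col}(W,V,C,R)=\operatorname{col}(I,B,F,K(A)F)^\wedge .$$
So $\mathcal G\subseteq\mathcal M$ says precisely that all vectors $(u,Bu,Fu,K(A)Fu)$ are trajectories at $A$. This proves the first claim. For the second, write $f=f_{\mathcal M}$ as in Theorem 2.2 and put $C=\widehat{h_{\mathcal M}(A)}$. Then $\mathcal G\subseteq\mathcal M$, so $\mathcal G$ is neutral. ∎

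**Lemma 3.3.** *Every Pick pencil satisfies $\operatorname{rank}P(\omega)\le m\nu$.*

*Proof.* Let $\Pi$ be the orthogonal projection onto $\mathcal X=\bigcap_w\ker WT^w$. By (2.3), the rows of the matrices $WT^w$ span $\{\widehat F:F\in\mathbb C^{1\times m}\otimes\operatorname{Alg}(A)\}$. So $\mathcal X$ has codimension $m\nu$. Since $W\Pi=0$ and $T_j\Pi=\Pi T_j\Pi$, compressing (3.1) and taking traces gives
$$\sum_j\operatorname{tr}\big(P_j\,\Pi(T_j+T_j^*)\Pi\big)=0.$$
Put $H_j=\Pi^T\big((A_j+A_j^*-\epsilon\omega_j)\otimes I_{mn}\big)\Pi^T$. For small $\epsilon>0$ we have $Q(H)\ge0$, and hence $P(H)\ge0$. Testing on $\sum_\alpha e_\alpha\otimes e_\alpha$ yields
$$0\le\sum_j\operatorname{tr}(P_jH_j^T)=-\epsilon\operatorname{tr}(P(\omega)\Pi).$$
As $P(\omega)\ge0$, it vanishes on $\mathcal X$. ∎

*Proof of Theorem 3.1.* Clearly (2) implies (1).

(1)⇒(3). Since $A$ may be replaced by a direct sum of copies of itself, it suffices to prove positivity. Suppose $XQ(A)+Q(A)^*X\ge0$. Compressing by a unit vector of $\mathcal E$ gives $XA_0+A_0^*X\ge0$ for a matrix $A_0$ with $\operatorname{Re}A_0>0$. By Lyapunov's theorem $X\ge0$. The same compression shows that $\Phi_Q$ is well defined. With $S=(X+\epsilon I)^{1/2}$ we have $SAS^{-1}\in\mathbb H_Q$. Therefore $\operatorname{Re}SBS^{-1}\ge0$, that is, $S^2B+B^*S^2\ge0$. Let $\epsilon\to0$.

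(3)⇒(4). The domain of $\Phi_Q$ is self-adjoint and contains the positive invertible operator $2\operatorname{Re}Q(A)$. By the theorems of Arveson and Stinespring [14], $\Phi_Q$ extends to $\mathcal B(\mathcal E)\otimes M_n$ in the form $S\otimes X\mapsto F^*(\pi(S)\otimes X)F$. Here $\pi$ is a representation on a Hilbert space $\mathcal K$, and $F:\mathbb C^{mn}\to\mathcal K\otimes\mathbb C^n$. Thus
$$XB+B^*X=\sum_jF^*\big(\pi(L_j)\otimes(XA_j+A_j^*X)\big)F.$$
The matrices $P_j=\widehat F^{\,*}\pi(L_j)\widehat F\in M_N$ form a $Q$-positive pencil. Taking $X=E_{\alpha\beta}$ and using (2.3), with $\mathcal K$ in place of $\mathbb C^p$, gives (3.1).

(4)⇒(2). Factor $P$ as in (2.2). By (3.1), $\Gamma=-\Gamma^*$. Define
$$\mathcal M=\{(u,Vx,Cx,\eta):\ \Gamma x+V^*u-C^*\eta=0\}.$$
A vector $v'$ is orthogonal to $\mathcal M$ for the form if and only if $(V^*u'-C^*\eta',\,y',\,-\xi')$ is perpendicular to $\ker(\Gamma\ \ V^*\ \ {-C^*})$. This means that it equals $(-\Gamma x',Vx',-Cx')$ for some $x'$, that is, $v'\in\mathcal M$. So $\mathcal M$ is Lagrangian. It contains $\mathcal G$, because $C^*R=\Gamma+V^*W$.

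By Lemmas 2.1, 3.2 and 3.3, $f_{\mathcal M}$ is a solution in $\mathcal{PO}$ of degree at most $\operatorname{rank}P(\omega)\le m\nu$. Its trajectories at $Z\in\mathbb H_Q$ are the vectors $(u,Vx,Cx,K(Z)Cx)$ with $(P(Z)-\Gamma)x=V^*u$. So this equation is solvable for every $u$, and every solution $x$ has $Vx=f_{\mathcal M}(Z)u$. This proves $f_{\mathcal M}=f_P$.

By Lemma 3.2, a solution of degree $k$ yields a Pick pencil with $\operatorname{rank}P(\omega)\le k$. Hence the two minima agree. For real data, $(P+\overline P)/2$ is a real Pick pencil, and the construction can be carried out over $\mathbb R$. ∎

### 3.2. Sharpness of the degree bound

The following example is modelled on the Pick matrix of the nc row ball; see [3] for the latter.

**Theorem 3.4.** *Let $Q(z)=\begin{pmatrix}z_1&z_3+iz_4\\ z_3-iz_4&z_2\end{pmatrix}$. For all $m$ and $n$ there is a solvable problem whose solutions in $\mathcal{PO}$ all have degree at least $mn^2$.*

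*Proof.* The rank of $P(\omega)$ does not depend on $\omega$, so take $\omega=(1,1,0,0)$. For $n=1$, the data $A=\omega$ and $B=I_m$ force $P(\omega)=I_m$.

Let $n\ge2$, and first let $m=1$. Take unitaries $S_1,S_2\in M_n$ with $S_1^n=S_2^n=I$ and $S_2S_1=\zeta S_1S_2$, where $\zeta=e^{2\pi i/n}$. For $0<\epsilon\le\frac14$ put $a=\epsilon S_1$, $b=\epsilon S_2$ and $c=b^{n-1}a^{n-1}$. Define $A\in\mathbb H_Q$ and $B$ by
$$Q(A)=\begin{pmatrix}\frac12I+a&0\\-b&\frac12I\end{pmatrix},\qquad B=c-\tfrac\lambda2I,$$
with $\lambda\in\mathbb R$ to be chosen.

Identify $\mathbb C^N$ with $M_n$ so that $\widehat Fx=\operatorname{tr}(Fx)$. Then $T_j$ is right multiplication by $A_j$. Let $T_a,T_b$ be right multiplication by $a,b$, and let $U$ be left multiplication by $c$.

*The Pick pencils.* By Choi's theorem, the $Q$-positive pencils are those of the form $P(z)=\sum_{\alpha,\beta=1}^2Q(z)_{\alpha\beta}C_\alpha^*C_\beta$. With $E=C_2-C_1T_b$, equation (3.1) becomes
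$$\mathcal S(C_1^*C_1)+E^*E=W^*V+V^*W,\qquad \mathcal S(Y)=Y+YT_a+T_a^*Y-T_b^*YT_b.\tag{3.3}$$

*A degeneration.* Express all operators and forms in the basis $x_{ij}=a^{-i}b^{-j}$, $0\le i,j<n$. Then
$$T_ax_{ij}=\zeta^{-j}x_{i-1,j},\qquad T_bx_{ij}=x_{i,j-1},\qquad Wx_{ij}=n\delta_{i0}\delta_{j0},$$
where $x_{-1,j}=\epsilon^nx_{n-1,j}$ and $x_{i,-1}=\epsilon^nx_{i,n-1}$. The matrices of $T_a$, $T_b$ and $U$ are polynomial in $\epsilon$, so they extend to $\epsilon=0$. At $\epsilon=0$ the pair $T_a,T_b$ is jointly nilpotent with joint kernel $\mathbb Cx_{00}$, and
$$Ux=\tau(x)x_{00},\qquad\operatorname{Ran}T_a+\operatorname{Ran}T_b=\ker\tau,$$
where $\tau(x)$ is the coefficient of $x_{n-1,n-1}$ in $x$.

Put $\mathcal J(Y)=\int_0^\infty e^{-t}e^{-tT_a^*}Ye^{-tT_a}\,dt$ and $\mathcal S_1(Y)=T_b^*YT_b$. Then
$$\mathcal S^{-1}=\sum_{p\ge0}(\mathcal J\mathcal S_1)^p\mathcal J.$$
For $\epsilon>0$ the series converges, since $\|\mathcal J\|\le2$ and $\|\mathcal S_1\|\le1/16$ in the original basis. For $\epsilon=0$ it terminates. Consequently, for any matrix $E$,

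(∗) $\mathcal S^{-1}(E^*E)\ge0$, and its kernel is the largest subspace of $\ker E$ invariant under $T_a$ and $T_b$.

The matrix $G=\mathcal S^{-1}(W^*W)$ is continuous in $\epsilon$. It is positive definite at $\epsilon=0$, because there every nonzero invariant subspace contains $x_{00}$. Since $U$ commutes with $T_a$ and $T_b$, and $V=W(U-\lambda/2)$,
$$\Delta:=\mathcal S^{-1}(W^*V+V^*W)=GU+U^*G-\lambda G.$$
Choose $\lambda$ to be the least eigenvalue of $G^{-1}(GU+U^*G)$, so that $\Delta\ge0$.

At $\epsilon=0$ the quadratic form of $GU+U^*G$ is $2\operatorname{Re}\big(\tau(x)\,x^*Gx_{00}\big)$. The nonzero functionals $\tau$ and $x_{00}^*G$ are independent, as evaluation at $x_{00}$ shows. So this form has exactly one negative square. Hence $\lambda$ is negative and simple, and its eigenvector $x$ has $\tau(x)\ne0$. By nilpotency, $x$ is cyclic for $T_a,T_b$.

Simplicity and cyclicity persist under small perturbations. We may therefore fix $\epsilon>0$ with $\Delta\ge0$ and $\ker\Delta=\mathbb Cx$, where $x$ is cyclic. Then $xM_n=M_n$, so $x$ is an invertible matrix.

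*Conclusion.* Equation (3.3) says $\Delta=C_1^*C_1+\mathcal S^{-1}(E^*E)$. It has the solution $C_1=\Delta^{1/2}$, $E=0$, so the problem is solvable. In any solution $\mathcal S^{-1}(E^*E)$ annihilates $x$, and so $E=0$ by (∗). Thus every Pick pencil has
$$P(\omega)=\Delta+T_b^*\Delta T_b.$$
If this matrix were singular, then $xb\in\mathbb Cx$, and $b$ would be scalar. So its rank is $n^2$.

For general $m$, use $I_m\otimes B$. Then $T_a$, $T_b$ and $\Delta$ are replaced by direct sums of $m$ copies, and $\ker\Delta$ is still a cyclic subspace. The same argument gives rank $mn^2$. Theorem 3.1 completes the proof. ∎

We do not know whether degree $mn^2$ is ever needed on the poly-half-plane when $n\ge2$.

## 4. Solutions at infinity

In this section the problem is solvable, and solutions are taken in $\mathcal{PO}$. For $f\in\mathcal{PO}$, the one-variable theory [9, Theorem 2.7] gives
$$f(t\omega)=t\kappa+D+O(1/t)\quad(t\to\infty),\qquad\kappa=\kappa(f)\ge0,\quad D=-D^*.$$
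We say that $f$ has a *pole at infinity* if $\kappa\neq0$. The graph of $f(t\omega)$ converges to
$$f(\infty)=\{(u,Du+y):u\in\ker\kappa,\ y\in\operatorname{Ran}\kappa\}.$$
This subspace is Lagrangian for the form $\langle u,y'\rangle+\langle y,u'\rangle$ on $\mathbb C^{2m}$.

Let $\mathcal N$ be the intersection of the kernels of $P(\omega)$ over all Pick pencils. By convexity, $\mathcal N=\ker P(\omega)$ for any Pick pencil of maximal rank. It does not depend on $\omega$. By (3.1),
$$\Lambda=\{(Wx,Vx):x\in\mathcal N\}$$
is neutral. For a Pick pencil $P$, define the Schur complement $\kappa_P\in M_m$ by
$$\langle\kappa_Pu,u\rangle=\min\{\langle P(\omega)x,x\rangle:Wx=u\}.$$

**Theorem 4.1.**

1. *The subspaces $f(\infty)$, as $f$ runs over the solutions, are exactly the Lagrangian subspaces containing $\Lambda$.*
2. *Some solution has no pole at infinity if and only if $\mathcal N\cap\ker W\subseteq\ker V$. In that case there is a solution*
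$$D+\ell^*(K(z)-M)^{-1}\ell,\qquad D=-D^*,\quad M=-M^*,$$
*with $K$ normalized of size at most $m\nu$.*
3. *No solution has a pole at infinity if and only if $W\mathcal N=\mathbb C^m$.*
4. *Every solution has $\kappa(f)\le\kappa_P$ for some Pick pencil $P$, and every $\kappa_P$ equals $\kappa(f)$ for some solution.*

*Proof.* (1) Write a solution as $f=f_{\mathcal M}$ as in Lemma 3.2. For $x\in\mathcal N$ we have $Cx=0$, so $(Wx,Vx,0,Rx)\in\mathcal M$. A unit vector $(u,y)$ in the graph of $f(t\omega)$ extends to a trajectory $(u,y,\xi,t\xi)$, and $2t\|\xi\|^2\le1$ by (2.5). Since $\mathcal M$ is neutral,
$$|\langle u,Vx\rangle+\langle y,Wx\rangle|=|\langle\xi,Rx\rangle|\le(2t)^{-1/2}\|Rx\|.$$
Hence $(Wx,Vx)$ is orthogonal to $f(\infty)$ for the form, and so belongs to it.

Conversely, let $\Theta\supseteq\Lambda$ be Lagrangian. Take a model with $C$ surjective and $\ker C=\mathcal N$. Choose a form-preserving change of coordinates $(u,y)\mapsto(\tilde u,\tilde y)$ with $\Theta=\{\tilde y=0\}$, and let it take $(W,V)$ to $(\widetilde W,\widetilde V)$. Then $\widetilde V\mathcal N=0$, so $\widetilde V=\ell^*C$ for some $\ell$. Neutrality of $\mathcal G$ now reads
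$$C^*(R-\ell\widetilde W)+(R-\ell\widetilde W)^*C=0 .$$
By (2.4), $R-\ell\widetilde W=MC$ with $M=-M^*$. Thus the Lagrangian subspace
$$\mathcal M=\{\tilde y=\ell^*\xi,\ \ \eta=M\xi+\ell\tilde u\}$$
contains $\mathcal G$. The graph of $f_{\mathcal M}(z)$ is $\{\tilde y=\ell^*(K(z)-M)^{-1}\ell\tilde u\}$, which tends to $\Theta$ along $z=t\omega$.

(2) A solution has a pole at infinity exactly when $f(\infty)$ contains a nonzero vector $(0,y)$. By (1), the inclusion is therefore necessary. If it holds, $\Lambda$ is the graph of a skew-Hermitian operator defined on a subspace of $\mathbb C^m$. Extend this operator to a skew-Hermitian matrix $D$, and use $\tilde u=u$ and $\tilde y=y-Du$ in the construction above.

(3) The subspace $\Lambda+\mathbb C(0,y)$ is neutral if and only if $y\perp W\mathcal N$. Now apply (1).

(4) Let $(K,C)$ be a model with Pick pencil $P$, let $\mathcal M\supseteq\mathcal G$ be Lagrangian, and put $f=f_{\mathcal M}$. Given $x$, put $u=Wx$, and let $(u,f(t\omega)u,\xi_t,t\xi_t)$ be the trajectory at $t\omega$. Then
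$$\|\xi_t\|^2=t^{-1}\operatorname{Re}\langle f(t\omega)u,u\rangle\longrightarrow\langle\kappa u,u\rangle .$$
Orthogonality to $(u,Vx,Cx,Rx)$ gives
$$\langle f(t\omega)u,u\rangle+\langle u,Vx\rangle=t\langle\xi_t,Cx\rangle+\langle\xi_t,Rx\rangle.$$
Dividing by $t$ and passing to the limit, we get $\langle\kappa u,u\rangle\le\langle\kappa u,u\rangle^{1/2}\|Cx\|$. So $\kappa(f)\le\kappa_P$.

For equality, take $\mathcal M=\mathcal G+\mathcal G_0$, where $\mathcal G_0=\{(0,y,0,\eta):W^*y=C^*\eta\}$. This subspace is neutral. A vector orthogonal to $\mathcal G_0$ has $(u,\xi)=(Wx,Cx)$ for some $x$. If it is also orthogonal to $\mathcal G$, then subtracting $(Wx,Vx,Cx,Rx)$ leaves an element of $\mathcal G_0$. So $\mathcal M$ is Lagrangian. All its vectors satisfy $\|\xi\|^2\ge\langle\kappa_Pu,u\rangle$, and hence $\kappa(f_{\mathcal M})\ge\kappa_P$. ∎

## 5. Condition for a unique solution

For a model $(K,C)$ put
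$$\mathcal T(K,C)=\ker(K_1C\ \ \cdots\ \ K_dC)\subseteq(\mathbb C^N)^d.$$
Call the model *full* if this subspace is contained in $\mathcal T(K',C')$ for every model $(K',C')$. Every solvable problem has a full model. Indeed, $(K\oplus K',2^{-1/2}\operatorname{col}(C,C'))$ is a model whose subspace is the intersection of the two, so it suffices to minimize $\dim\mathcal T$.

**Theorem 5.1.** *Let $(K,C)$ be a full model. The following are equivalent.*

1. *There is exactly one solution in $\mathcal{PO}$.*
2. *There is exactly one solution in $\mathcal F$.*
3. $\operatorname{rank}\operatorname{col}(W,V,C,R)=m+\operatorname{rank}(K_1C\ \ \cdots\ \ K_dC)$.

*Proof.* The space $\sum_j\operatorname{Ran}K_jC$ contains $\operatorname{Ran}C$, and compressing $K$ to it changes none of the maps $K_jC$. So we may assume that this space is $\mathbb C^k$. Then (3) says that $\mathcal G$ is Lagrangian.

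(1)⇒(2). Let $f\in\mathcal F$ be a solution and let $Z\in\mathbb H_Q$. Theorem 3.1, applied at $A\oplus Z$, gives a solution in $\mathcal{PO}$ that agrees with $f$ at $Z$.

(3)⇒(1). By Lemma 3.2, any solution in $\mathcal{PO}$ is $f_{\mathcal M'}$ for a model $(K',C')$ and a Lagrangian $\mathcal M'\supseteq\mathcal G'$. Let $Z\in\mathbb H_Q$ have size $l$, and let $u\in\mathbb C^m\otimes\mathbb C^l$. Lemma 2.1, applied to $\mathcal G$, gives $x\in\mathbb C^N\otimes\mathbb C^l$ with
$$Wx=u,\qquad Vx=f_{\mathcal G}(Z)u,\qquad Rx=K(Z)Cx.$$
The last equation says that $\big((T_j\otimes I-I\otimes Z_j)x\big)_j$ lies in $\mathcal T(K,C)\otimes\mathbb C^l$. By fullness, $R'x=K'(Z)C'x$ as well. So $(Wx,Vx,C'x,R'x)$ is a trajectory of $\mathcal M'$, and $f_{\mathcal M'}(Z)u=f_{\mathcal G}(Z)u$.

(2)⇒(3). Let $\dim\mathcal G=m+k-\delta$. The form induced on $\mathcal G^{[\perp]}/\mathcal G$ has signature $(\delta,\delta)$. Choose a positive definite subspace $\mathcal D\subseteq\mathcal G^{[\perp]}$ of dimension $\delta$, and put $\mathcal M=\mathcal G+\mathcal D$. The neutral vectors of $\mathcal M\otimes\mathbb C^l$ are those of $\mathcal G\otimes\mathbb C^l$.

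By Lemma 3.2, $f_{\mathcal M}$ is a solution. By (2) and Theorem 3.1 it is odd. By (2.5), its trajectories at generic skew-Hermitian points are neutral, so they lie in $\mathcal G\otimes\mathbb C^l$. By density, this holds at every point of $\mathbb H_Q$.

Apply this at the point
$$Z_j=\begin{pmatrix}\omega_j&\rho_j\\0&A_j\end{pmatrix},$$
where the $\rho_j$ are arbitrary small row vectors. The trajectory with input $(u_0,u_1)$ splits into the trajectory at $A$ with input $u_1$ and a vector $(u_0,y_0,\xi_0,\eta_0)\in\mathcal G$ satisfying
$$\eta_0-\xi_0=\sum_j(K_j\otimes\rho_j)h_{\mathcal M}(A)u_1 .$$
Since $\widehat{h_{\mathcal M}(A)}=C$, the right sides span $\sum_j\operatorname{Ran}K_jC=\mathbb C^k$. As $u_0$ is arbitrary, $v\mapsto(u,\eta-\xi)$ maps $\mathcal G$ onto $\mathbb C^{m+k}$. Hence $\delta=0$. ∎

We next identify the functions that occur as unique solutions. The first step of the proof, restriction to finitely many lines, is analogous to the use of discs in [15].

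**Theorem 5.2.** *A function $f\in\mathcal F$ is the only member of $\mathcal F$ taking the value $f(A)$ at $A$, for some $A\in\mathbb H_Q$, if and only if $f\in\mathcal{PO}$.*

*Proof.* Necessity follows from Theorem 3.1. Conversely, let $f=f_{\mathcal M}$ as in Theorem 2.2, with $K$ of size $k$ and $h=h_{\mathcal M}$. Put
$$\Psi(z)=\operatorname{col}(I_m,f(z),h(z),z_1h(z),\dots,z_dh(z)).$$
Among the skew-Hermitian points where the formulas of Lemma 2.1 are defined, choose $Y$ to maximize the rank of $\widehat{\Psi(Y)}$. Let $l$ be its size. By direct sums and density,
$$\operatorname{Ran}\widehat{\Psi(Z)}\subseteq\operatorname{Ran}\widehat{\Psi(Y)},\qquad Z\in\mathbb H_Q.\tag{5.1}$$
Choose a basis $H^1,\dots,H^p$ of the Hermitian tuples of size $l$ with all $Q(H^i)>0$, and put $H^0=H^1+\dots+H^p$. Let
$$A=\bigoplus_{i=0}^p\ \bigoplus_{s=1}^{kl+1}(Y+sH^i).$$
By Theorem 5.1, it suffices to show that every $f'\in\mathcal{PO}$ with $f'(A)=f(A)$ equals $f$. Write $f'=f_{\mathcal M'}$ as in Theorem 2.2, with pencil $K'$ and $h'=h_{\mathcal M'}$. (Primes do not denote derivatives.)

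*Agreement on lines.* Fix $i$, and write $f_t=f(Y+tH^i)$, and similarly $h_t$, $f'_t$, $h'_t$. Since trajectories are mutually orthogonal,
$$f_s+f_t^*=(s+t)\,h_t^*K(H^i)h_s\qquad(s,t>0),\tag{5.2}$$
and likewise with primes. Given $u$, there is a nontrivial relation $\sum_{s=1}^{kl+1}\gamma_sh_su=0$. Since $f_s=f'_s$ for these $s$ and $K'(H^i)>0$, (5.2) gives $\sum_s\gamma_sh'_su=0$. Using (5.2) again,
$$\Big(\sum_s\frac{\gamma_s}{s+t}\Big)(f_t-f'_t)^*u=0\qquad(t>0).$$
The scalar factor has finitely many zeros. Hence $f_t=f'_t$ for all $t>0$.

*Boundary values.* By (5.2), as $t\downarrow0$,
$$h_t'^*K'(H^i)h'_t=h_t^*K(H^i)h_t\longrightarrow\Delta_i:=h(Y)^*K(H^i)h(Y).$$
So the rational function $h'_t$ is bounded near $0$ and has a limit $F_i$, with $F_i^*K'(H^i)F_i=\Delta_i$. Taking the limit for $i=0$ shows that
$$\operatorname{Ran}\operatorname{col}(I,f(Y),F_0,K'(Y)F_0)\subseteq\mathcal M'\otimes\mathbb C^l.\tag{5.3}$$
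Pairing these vectors with the trajectories at $Y+tH^i$ gives $f_t+f(Y)^*=tF_0^*K'(H^i)h'_t$. By (5.2) the left side also equals $t\,h(Y)^*K(H^i)h_t$. Thus $F_0^*K'(H^i)F_i=\Delta_i$, and
$$F_0^*K'(H^i)F_0-\Delta_i=(F_0-F_i)^*K'(H^i)(F_0-F_i)\ge0 .$$
The sum of the left sides over $i\ge1$ is $F_0^*K'(H^0)F_0-\Delta_0=0$, so each of them vanishes. By linearity,
$$F_0^*K'(H)F_0=h(Y)^*K(H)h(Y)\qquad\text{for all }H\in M_l^d .$$

*Conclusion.* Taking $H=\omega E_{\alpha\beta}$ gives $\widehat{F_0}^{\,*}\widehat{F_0}=\widehat{h(Y)}^{\,*}\widehat{h(Y)}$. So $F_0=Jh(Y)$ for a constant coefficient matrix $J$. The function $\operatorname{col}(I,f(z),Jh(z),K'(z)Jh(z))$ is a constant matrix times $\Psi(z)$. By (5.3) and (5.1), its columns are trajectories of $\mathcal M'$ at every $Z\in\mathbb H_Q$. Hence $f'=f$. ∎

## 6. The noncommutative poly-half-plane

Let $Q(z)=\operatorname{diag}(z_1,\dots,z_d)$ and $\omega=(1,\dots,1)$. A pencil is then $Q$-positive exactly when its coefficients are positive semidefinite.

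**Corollary 6.1.** *Let $P$ be a Pick pencil maximizing $\sum_j\operatorname{rank}P_j$. The solution is unique if and only if*
$$\operatorname{rank}\operatorname{col}(W,V,P_1,\dots,P_d,P_1T_1,\dots,P_dT_d)=m+\sum_j\operatorname{rank}P_j.\tag{6.1}$$

*Proof.* Take $K_j=E_{jj}\otimes I_N$ and $C=\operatorname{col}(P_1^{1/2},\dots,P_d^{1/2})$, so that $\mathcal T(K,C)=\bigoplus_j\ker P_j$. Let $(K',C')$ be another model, with Pick pencil $P'$. Averaging shows that $\ker P_j\subseteq\ker P'_j$, and $\ker P_j'=\ker K'_jC'$ because $K_j'\ge0$. So $(K,C)$ is full, and Theorem 5.1 applies. ∎

This gives a procedure based on one semidefinite feasibility problem, with no inconclusive case in exact arithmetic.

**Algorithm.**

1. Solve (3.1) for $P_1,\dots,P_d\ge0$. If this is infeasible, there is no solution in $\mathcal F$.
2. Otherwise take $P$ in the relative interior of the feasible set, where all the ranks are maximal, and return (3.2).
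3. Decide uniqueness by (6.1). Read off the behavior at infinity from Theorem 4.1, with $\mathcal N=\ker\sum_jP_j$.

**Example 6.2.** Let $m=1$ and
$$A_1=\operatorname{diag}(1,2,1,3),\qquad A_2=\operatorname{diag}(1,2,3,1),\qquad B=\operatorname{diag}(1,\tfrac12,\tfrac12,\tfrac12).$$
By the proof of Lemma 3.3, Pick pencils are supported on the four diagonal coordinates. There $T_j=A_j$, $W=(1,1,1,1)$ and $V=(b_\alpha)=(1,\frac12,\frac12,\frac12)$. Write
$$(P_1)_{\alpha\beta}=b_\alpha b_\beta\langle p_\beta,p_\alpha\rangle,\qquad (P_2)_{\alpha\beta}=b_\alpha b_\beta\langle q_\beta,q_\alpha\rangle .$$
The leading $2\times2$ block of (3.1) says that $(p_1,q_1)$ and $(p_2,q_2)$ are the same unit vector $(p,q)$. The rest of the first two rows gives $\langle p_\beta,p\rangle=\langle q_\beta,q\rangle=\frac12$ for $\beta=3,4$. Adding the last two diagonal entries, we obtain
$$8=2\|p_3\|^2+6\|q_3\|^2+6\|p_4\|^2+2\|q_4\|^2\ \ge\ \frac2{\|p\|^2}+\frac2{\|q\|^2}\ \ge\ 8 .$$
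Equality forces $P_1=P_2=\frac12V^*V$. Both sides of (6.1) equal $3$, so
$$f(z)=2(z_1+z_2)^{-1}$$
is the only solution in $\mathcal F$.

A function of the form (1.1), with or without an added linear term, is regular at all scalar points with $|z_1|$ and $|z_2|$ large. Our $f$ is singular along $z_1+z_2=0$. So Theorem 4.2 and Algorithm 1 of [9], applied to these data, produce no solution.

In such cases [9] suggests inverting some of the variables or the value. That works for this example, but not in general. Let $g(z)=\sum_{\alpha,\beta=\pm1}(z_1^\alpha+z_2^\beta)^{-1}$. The function $\operatorname{diag}(g,g^{-1})\in\mathcal{PO}$ is singular along $z_1+z_2=0$, and up to a permutation it is unchanged by all these inversions. By Theorem 5.2 it is the unique solution of some problem, and formula (3.2) recovers it from the data.
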